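\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{Higher integrability for very weak solutions of quasilinear kinetic and hypoelliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of the form
\[
X_0u+\sum_{j=1}^m X_j^*\cA_j(z,u,Xu)=\cB(z,u,Xu),\qquad Xu=(X_1u,\dots,X_mu),
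\]
where $\cA$ has $p$-growth and is only measurable in $z$. The vector fields $X_0,\dots,X_m$ either satisfy H\"ormander's condition or are real analytic. For every $1<p<\infty$, we show that a \emph{very weak} solution with $Xu\in L^{p-\ve}$ has $Xu\in L^{p+\ve}_{\rm loc}$, provided $u\in L^s$ for some $s>\max\{2,p\}$. The condition on $s$ is sharp. Under H\"ormander's condition it can be dropped for $p$ in an explicit interval containing $2$. For the kinetic $p$-Laplace system in dimension $d$, this interval is $\frac{2d}{d+1}<p<2+\frac2d$. The proof uses a Lipschitz truncation in Carnot--Carath\'eodory metrics that change with the level of truncation.
\end{abstract}

\noindent\emph{Keywords:} kinetic equations, H\"ormander vector fields, very weak solutions, higher integrability.\\
\emph{MSC 2020:} 35H10, 35K70, 35K92, 35Q84, 35B65.

\section{Introduction}

This paper concerns the interior regularity of quasilinear systems with a drift,
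\begin{equation}\label{main}
X_0u+\sum_{j=1}^m X_j^*\cA_j(z,u,Xu)=\cB(z,u,Xu)\qquad\text{in }\Omega\subset\RR^n .
\end{equation}
Here $u$ takes values in $\RR^N$, the $X_j$ are smooth real vector fields with formal adjoints $X_j^*$, and $Xu=(X_1u,\dots,X_mu)$. The flux $\cA$ grows like $|Xu|^{p-1}$, with ellipticity constant $\Lambda$ and inhomogeneity $F$ (see \eqref{structure}). The guiding example is the kinetic $p$-Laplace system
\begin{equation}\label{kinetic}
\partial_tu+v\cdot\nabla_xu=\dv_v\big(\mathsf a(t,x,v)|\nabla_vu|^{p-2}\nabla_vu\big),\qquad (t,x,v)\in\RR\times\RR^d\times\RR^d,
\end{equation}
with a measurable coefficient $\mathsf a$ that lies between two positive constants.

Energy estimates for \eqref{main} require $Xu\in L^p$, whereas the system has a meaning in distributions once $Xu\in L^{\max\{1,p-1\}}$. Solutions in this larger class are called \emph{very weak}. Serrin's example \cite{Ser} shows that they can have infinite energy, even for linear elliptic equations. The question is whether this is still possible when the integrability of $Xu$ is close to $p$.

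Two difficulties arise for \eqref{kinetic} that are absent for parabolic equations. The gradient controls no derivative in $x$, so Poincar\'e's inequality cannot be used on time slices. Moreover, averaging along the drift does not commute with $\nabla_v$, so Steklov averages cannot be used to justify the choice of test function. For general vector fields there is also no group of dilations with which to compensate for the different homogeneities of the drift and the diffusion. We assume only that the commutators of the fields are \emph{locally finitely generated} (Definition \ref{def_fg}). This covers all systems satisfying H\"ormander's condition \cite{Hor}, as well as all real analytic systems, hypoelliptic or not.

For elliptic equations, the gain of integrability above the energy exponent goes back to Meyers \cite{Mey} and Gehring \cite{Geh}. The gain from below is due to Iwaniec and Sbordone \cite{IS} and to Lewis \cite{Lew}, and it was extended to H\"ormander fields without drift by Zatorska-Goldstein \cite{ZG}. Kinnunen and Lewis \cite{KL1,KL2} obtained both results for parabolic systems on $\RR\times\RR^d$ with $p>\frac{2d}{d+2}$. For weak solutions of linear kinetic equations, the estimate $\nabla_vu\in L^{2+\ve}$ is found in the work of Golse, Imbert, Mouhot and Vasseur \cite{GIMV} and of Guerand, Imbert and Mouhot \cite{GIM}. De Giorgi theory for more general rough hypoelliptic operators is developed in \cite{ADGLMR,DH}, and local boundedness for kinetic equations with $p$-growth is studied in \cite{DNZ}. To our knowledge, the question for very weak solutions of \eqref{kinetic} with $p\neq2$ has remained open. For an arbitrary H\"ormander system with drift, we know of no proof of the gain above $p$ even for weak solutions.

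The precise definitions are given in Section \ref{prelim}. Our main result is the following, in which $D_R$ denotes a Euclidean ball of radius $R$.

\begin{theorem}\label{thm1}
Let $1<p<\infty$ and $s>\max\{2,p\}$. Let $X_0,\dots,X_m$ be locally finitely generated in $\Omega$, and let $U\Subset\Omega$ be open. There are positive constants $\ve_0,\kappa,C$, depending only on $p,s,\Lambda,U$ and the vector fields, with the following property. Let $D_R\subset U$ with $R\le1$, let $|\sigma-p|\le\ve_0$, and assume \eqref{structure} with $F\in L^\sigma(D_R)$. If $u$ is a very weak solution of \eqref{main} in $D_R$ with
\[
u\in L^s(D_R)\qquad\text{and}\qquad Xu\in L^{p-\ve_0}(D_R),
\]
then
\begin{equation}\label{main_est}
\int_{D_{R/2}}|Xu|^\sigma\,dz\le C\int_{D_R}\big(R^{-\kappa}+|u|^s+F^\sigma\big)\,dz .
\end{equation}
\end{theorem}

Under H\"ormander's condition, the hypothesis on $u$ is unnecessary in a range of $p$ that is found by counting commutators.

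\begin{theorem}\label{thm2}
Let $U\Subset\Omega$ be open. Suppose that $n$ fixed iterated commutators of $X_0,\dots,X_m$ (of length at least one) form a basis of $\RR^n$ at every point of $\overline U$. Let $a$ be the total number of times that $X_1,\dots,X_m$ occur in them, and let $b$ be the total number of times that $X_0$ occurs. Let $p>1$ satisfy
\begin{equation}\label{range}
p>\frac{2a}{a+2}\qquad\text{and}\qquad (b-1)p<2b .
\end{equation}
Then there is $\ve_1>0$, depending only on $p,\Lambda,U$ and the vector fields, with the following property. Let $D\subset U$ be open, let $|\sigma-p|\le\ve_1$, and assume \eqref{structure} with $F\in L^\sigma_{\rm loc}(D)$. Then every very weak solution $u\in L^1_{\rm loc}(D)$ with $Xu\in L^{p-\ve_1}_{\rm loc}(D)$ satisfies $Xu\in L^\sigma_{\rm loc}(D)$.
\end{theorem}

The exponent $p=2$ satisfies \eqref{range} for every H\"ormander system. For parabolic systems, $(a,b)=(d,1)$ and \eqref{range} is the range of \cite{KL1,KL2}. For kinetic systems, $(a,b)=(2d,d+1)$ and we obtain the following.

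\begin{corollary}\label{cor}
Let $X_0=\partial_t+v\cdot\nabla_x$ and $X=\nabla_v$. Let $u$ be a very weak solution of \eqref{main} in an open subset of $\RR^{1+2d}$, with $F$ locally bounded. Assume one of the following:
\begin{enumerate}[(i)]
\item $\frac{2d}{d+1}<p<2+\frac2d$;
\item $1<p<\infty$ and $u\in L^s_{\rm loc}$ for some $s>\max\{2,p\}$.
\end{enumerate}
There is $\ve>0$, depending only on $d,p,\Lambda$ and, in case (ii), on $s$, such that $\nabla_vu\in L^{p-\ve}_{\rm loc}$ implies $\nabla_vu\in L^{p+\ve}_{\rm loc}$.
\end{corollary}

\begin{remark}
For every $p$, Theorem \ref{thm1} is false with $s=\max\{2,p\}$. Neither inequality in \eqref{range} can be relaxed to allow equality. In particular, case (i) of Corollary \ref{cor} fails at $p=2+\frac2d$, even when the coefficient in \eqref{kinetic} is arbitrarily close to $1$. See Section \ref{examples}.
\end{remark}

The proof builds on several known ideas. Lipschitz truncation originates in \cite{AF}, and its use for very weak solutions in \cite{Lew}. Whitney coverings in a metric that depends on the level are due to Kinnunen and Lewis \cite{KL2}. As in \cite{AB,DSSV}, we use smooth weighted means and compare neighbouring means through the equation. The use of level set inequalities from a truncation on both sides of the natural exponent is in the spirit of Faraco and Zhong \cite{FZ}.

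To handle the drift, we prove the key inequality for arbitrary smooth solutions of the \emph{linear} relation $X_0g+\sum X_j^*G_j=H$. This relation survives Euclidean mollification up to a small change in $H$, so no Steklov average is needed. We also stop the Whitney covering at a radius that is a negative power of the level. This keeps all balls within the scope of a uniform scaling theorem, and it is the source of the condition $s>\max\{2,p\}$.

The paper is organized as follows. Section \ref{prelim} contains the assumptions and the geometric tools. In Section \ref{construction} we prove a Poincar\'e inequality and construct the test function. In Section \ref{sec_cacc} we derive a level set inequality and a Caccioppoli inequality. The main results are proved in Section \ref{proofs}, and Section \ref{examples} contains the examples.

\section{Preliminaries}\label{prelim}

\subsection{Assumptions on the vector fields}

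For a word $w=(w_1,\dots,w_k)$ in the letters $0,\dots,m$, let $|w|=k$ and
\[
X_w=[X_{w_1},[X_{w_2},\dots,[X_{w_{k-1}},X_{w_k}]\dots]].
\]
Let $a(w)$ be the number of nonzero letters of $w$, and $b(w)$ the number of zeros.

\begin{definition}\label{def_fg}
The fields $X_0,\dots,X_m$ are \emph{locally finitely generated} in $\Omega$ if every point has a neighbourhood on which, for some $\ell$, each $X_w$ with $|w|=\ell+1$ is a linear combination, with smooth coefficients, of the $X_{w'}$ with $|w'|\le\ell$.
\end{definition}

By the Leibniz rule, all longer commutators are then such combinations as well. By a partition of unity, a single $\ell$ works in a neighbourhood of any compact set. H\"ormander's condition clearly implies this property. Real analytic fields also have it, because germs of analytic vector fields form a Noetherian module.

\subsection{Structure conditions and very weak solutions}

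We take $\cA=(\cA_1,\dots,\cA_m)$ and $\cB$ to be Carath\'eodory functions on $\Omega\times\RR^N\times\RR^{Nm}$. We assume that, for a constant $\Lambda\ge1$ and a measurable function $F\geq 0$,
\begin{equation}\label{structure}
\cA(z,y,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p-F(z)^p,\qquad
|\cA(z,y,\xi)|+|\cB(z,y,\xi)|\le\Lambda|\xi|^{p-1}+F(z)^{p-1}.
\end{equation}
Neither monotonicity nor continuity in $z$ is required.

\begin{definition}
A function $u\in L^1_{\rm loc}(D;\RR^N)$ is a \emph{very weak solution} of \eqref{main} in $D$ if the distributional derivatives $X_1u,\dots,X_mu$ belong to $L^{\max\{1,p-1\}}_{\rm loc}(D)$ and
\[
\int_D\big(u\cdot X_0^*\varphi+\cA(z,u,Xu)\cdot X\varphi\big)\,dz=\int_D\cB(z,u,Xu)\cdot\varphi\,dz
\qquad\text{for all }\varphi\in C_c^\infty(D;\RR^N).
\]
\end{definition}

\subsection{Notation}

The symbols $\nabla$ and $\dv$ denote the Euclidean operators in $\RR^n$. Thus $X_j^*=-X_j-\dv X_j$. For $G=(G_1,\dots,G_m)$ we write $X^*G=\sum_{j=1}^mX_j^*G_j$. We fix open sets $U\Subset U_1\Subset U_2\Subset\Omega$, and an integer $\ell$ for which Definition \ref{def_fg} holds near $\overline{U_2}$.

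Let $0<\theta<\min\{1,p/2\}$ be a parameter, to be chosen later. Let $\theta'$ be the midpoint of $\theta$ and $\min\{1,p/2\}$, and set
\[
\beta=p-\theta',\qquad q=\max\{1,\beta+\theta\},\qquad r_\la=\la^{\theta-1}.
\]
Then
\begin{equation}\label{exponents}
\beta>\max\{\theta,p-1\},\qquad \max\{1,\ 2\theta,\ p-1+\theta,\ \beta+\theta\}\le q<p .
\end{equation}
A constant is \emph{structural} if it depends only on $p$, $\theta$, $U$ and the vector fields. Unless stated otherwise, $c$, $C$ and the constants implicit in $\approx$ are structural. In particular, they do not depend on the parameters $\la$ and $\nu$ below.

\subsection{Carnot--Carath\'eodory balls}\label{balls}

Let $\cZ=(Z_1,\dots,Z_k)$ be a list of vector fields. We write $B_\cZ(z,\delta)$ for the set of endpoints $\gamma(1)$ of absolutely continuous curves with
\begin{equation}\label{control}
\gamma(0)=z,\qquad\gamma'(t)=\sum_i\alpha_i(t)Z_i(\gamma(t)),\qquad\big\||\alpha|\big\|_{L^\infty(0,1)}<\delta .
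\end{equation}
Let $V_\cZ(z)$ be the maximum of $|\det(Z_{i_1}(z),\dots,Z_{i_n}(z))|$ over all choices of indices, and let $Q=(-1,1)^n$.

We use the following theorem of Street \cite[Theorem 4.1]{Str}, which builds on \cite{NSW,TW}. We state it for spanning fields, with the chart restricted to a cube and rescaled.

\begin{theorem}[\cite{Str}]\label{street}
Let $Z_1,\dots,Z_k$ be smooth vector fields on an open set $W\subset\RR^n$ which span $\RR^n$ at $z\in W$. Suppose that all trajectories \eqref{control} with $\delta=1$ exist on $[0,1]$ and stay in $W$. Suppose also that $[Z_i,Z_j]=\sum_lc_{ij}^lZ_l$ in $W$, where the $Z_i$ and $c_{ij}^l$ are bounded in $W$ together with their derivatives of each order. Then there is a smooth diffeomorphism $\Phi$ of $Q$ onto an open subset of $B_\cZ(z,1)$, with $\Phi(0)=z$, such that:
\begin{enumerate}[(i)]
\item $C^{-1}V_\cZ(z)\le|\det D\Phi|\le CV_\cZ(z)$ in $Q$;
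\item the pullbacks $Y_i=\Phi^*Z_i$ satisfy $\|Y_i\|_{C^j(Q)}\le C_j$ for all $j$, and some $n$ of them satisfy $|\det(Y_{i_1},\dots,Y_{i_n})|\ge C^{-1}$ in $Q$.
\end{enumerate}
The constants depend only on $n$, $k$ and the upper bounds for $Z_i$, $c_{ij}^l$ and their derivatives. They do not depend on a lower bound for $V_\cZ(z)$.
\end{theorem}

Fix an integer $K\geq 1$ such that
\begin{equation}\label{defK}
\frac1K\le\frac{p-2\vartheta}{1-\vartheta}\le K\qquad\text{for all }\vartheta\in(-\infty,\theta'].
\end{equation}
This is possible because $\theta'<\min\{1,p/2\}$. Let $\nu\in(0,1]$. If the $X_w$ with $|w|\le\ell$ span $\RR^n$ in $U_2$, we also allow $\nu=0$. For $r,\tau>0$, let $\cZ(r,\tau)$ be the list of fields
\[
r^{a(w)}\tau^{b(w)}X_w\quad(1\le|w|\le K\ell),\qquad\qquad\nu r\,\partial_{i}\quad(1\le i\le n).
\]
The last $n$ fields serve only to make the list span. We write
\[
B(z;r,\tau)=B_{\cZ(r,\tau)}(z,1),\qquad V(z;r,\tau)=V_{\cZ(r,\tau)}(z).
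\]

Choose $\delta_0\in(0,1)$ so small that, for $z\in U_1$ and $r,\tau\le\delta_0$, all trajectories defining $B(z;r,\tau)$ stay in $U_2$. This ball then has Euclidean diameter at most $C\max\{r,\tau\}$. We call the pair $(r,\tau)$ \emph{admissible} if
\[
r,\tau\le\delta_0\qquad\text{and}\qquad\max\{r,\tau\}^K\le\min\{r,\tau\}.
\]
The second condition is the weak comparability of \cite{TW}.

\begin{lemma}\label{charts}
If $z\in U_1$ and $(r,\tau)$ is admissible, then Theorem \ref{street} applies to $\cZ(r,\tau)$ with structural constants. There is a structural $c_0\in(0,1)$ such that the chart $\Phi$ satisfies
\begin{equation}\label{inclusion}
B(z;c_0r,c_0\tau)\subset\Phi(\tfrac12Q)\subset\Phi(Q)\subset B(z;r,\tau).
\end{equation}
Moreover, $V(z';r,\tau)\approx V(z;r,\tau)$ for $z'\in\Phi(Q)$.
\end{lemma}

\begin{proof}
We check the commutator relations. By the Jacobi identity, $[X_w,X_{w'}]$ is an integer combination of fields $X_{w''}$, where $w''$ is a rearrangement of the concatenation of $w$ and $w'$. If $|w|+|w'|\le K\ell$, the scaled fields therefore satisfy a relation with constant coefficients independent of $r$ and $\tau$.

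If $|w|+|w'|>K\ell$, write $[X_w,X_{w'}]$ as a fixed smooth combination of the $X_{w''}$ with $|w''|\le\ell$. Scaling multiplies each coefficient by a constant not exceeding $\max\{r,\tau\}^{K\ell}/\min\{r,\tau\}^\ell\le1$. Finally, $[r^{a(w)}\tau^{b(w)}X_w,\nu r\partial_i]$ is a combination of the $\nu r\partial_j$ with uniformly smooth coefficients. Thus Theorem \ref{street} applies uniformly.

Since the $Y_i$ are bounded, their trajectories from $0$ with controls smaller than some $c_0$ stay in $\frac12Q$. Uniqueness for ordinary differential equations gives $B_{\cZ(r,\tau)}(z,c_0)\subset\Phi(\frac12Q)$, and \eqref{inclusion} follows. The last claim follows from the identity $\det(Z_{i_1},\dots,Z_{i_n})\circ\Phi=\det D\Phi\,\det(Y_{i_1},\dots,Y_{i_n})$.
\end{proof}

Fix $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$ and $\eta=1$ on $\frac12Q$. For each $z$ and $(r,\tau)$ as above, fix a chart and define
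\[
\zeta_{z;r,\tau}=\eta\circ\Phi^{-1},\qquad
\avg{g}_{z;r,\tau}=\frac{\int g\,\zeta_{z;r,\tau}}{\int\zeta_{z;r,\tau}} .
\]
The function $\zeta_{z;r,\tau}$, extended by zero, is smooth and has compact support in $B(z;r,\tau)$. It equals $1$ on $B(z;c_0r,c_0\tau)$, and $\int\zeta_{z;r,\tau}\approx V(z;r,\tau)$. Its iterated derivatives of any fixed order along fields of $\cZ(r,\tau)$ are bounded by structural constants.

For a level $\la>1$, the \emph{intrinsic balls} are
\[
B_\la(z,r)=B(z;r,\la^{2-p}r^2).
\]
When $\la$ is understood, we write $\zeta_{z,r}$ and $\avg g_{z,r}$ for the corresponding cutoff and mean.

Each field of $\cZ(r,\la^{2-p}r^2)$ is a fixed field multiplied by $r^j$ for some $j\ge1$. Suppose two curves with radii $r_1,r_2$ are concatenated and run for times $r_i/(r_1+r_2)$. Since $r_i^{j-1}(r_1+r_2)\le(r_1+r_2)^j$, the result is a curve with radius $r_1+r_2$. Curves can also be reversed. Hence the $B_\la(z,r)$ are the open balls of a metric $d_\la$, which may take the value $+\infty$. By \eqref{inclusion} and the bound on diameters, it induces the Euclidean topology on $U_1$.

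If $r=\la^{\vartheta-1}$, then $\la^{2-p}r^2=\la^{2\vartheta-p}$. By \eqref{defK}, there is thus a structural $\la_0>1$ such that $(r,\la^{2-p}r^2)$ is admissible whenever
\[
\la\ge\la_0\qquad\text{and}\qquad r\le\la^{\theta'-1}=\la^{\theta'-\theta}r_\la .
\]
For every intrinsic ball used below, both the radius and the $d_\la$-distance from $U$ are at most a structural multiple of $r_\la$. After enlarging $\la_0$, \emph{we may therefore assume that all these balls lie in $U_1$ and have admissible parameters}. Applying Lemma \ref{charts} at the radii $r$ and $r/c_0$, we obtain for such balls
\begin{equation}\label{doubling}
|B_\la(z,r)|\approx V(z;r,\la^{2-p}r^2),\qquad|B_\la(z,2r)|\le C|B_\la(z,r)| .
\end{equation}
In particular, Lebesgue's differentiation theorem holds for $d_\la$.

\subsection{Level sets of the maximal function}

Let $e\ge1$, and let $f\in L^e$ be nonnegative and vanish outside $U$. We denote by $O_\la(f,e)$ the union of all balls $B=B_\la(z,r)$ with $z\in U_1$, $r\le r_\la$ and $\fint_Bf^e>\la^e$. This is a bounded open set.

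\begin{lemma}\label{weak}
For $\la\ge\la_0$ we have $\displaystyle|O_\la(f,e)|\le C\la^{-e}\int_{\{f>\la/2\}}f^e$.
\end{lemma}

\begin{proof}
Each ball in the definition satisfies $\frac12\la^e|B|\le\int_{B\cap\{f>\la/2\}}f^e$. The claim follows from the $5r$-covering lemma and \eqref{doubling}.
\end{proof}

\subsection{Two standard lemmas}

Let $S_\delta$ denote convolution with a standard Euclidean mollifier.

\begin{lemma}[Friedrichs \cite{Fri}]\label{friedrichs}
Let $P$ be a first order differential operator with smooth coefficients in $\Omega$. Let $1\le e<\infty$, and let $f\in L^e$ have compact support in $\Omega$. Then $PS_\delta f-S_\delta Pf\to0$ in $L^e$ as $\delta\to0$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 6.1]{Giu}}]\label{iteration}
Let $E\ge0$ be bounded on $[R/2,R]$, and let $b_1,b_2\geq0$ and $\kappa>0$. Suppose that
\[
E(\rho)\le\tfrac12E(\rho')+b_1(\rho'-\rho)^{-\kappa}+b_2\qquad\text{whenever } R/2\le\rho<\rho'\le R .
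\]
Then $E(R/2)\le C(\kappa)(b_1R^{-\kappa}+b_2)$.
\end{lemma}

\section{Construction of the test function}\label{construction}

The nonlinearity plays no role in this section. We fix $\la\ge\la_0$ and consider triples $(g,G,H)$ satisfying
\begin{equation}\label{linear}
X_0g+X^*G=H
\end{equation}
in distributions. We assume that $g$, $Xg$, $G$ and $H$ are locally integrable, and that $\nabla g$ is too if $\nu>0$. We set
\begin{equation}\label{def_e}
A=\frac{20}{c_0},\qquad e_\la=|Xg|+\nu|\nabla g|+\la^{2-p}\big(|G|+r_\la|H|\big).
\end{equation}

\subsection{A Poincar\'e inequality}

We first compare two smooth means. Their difference is the integral of $g$ against a smooth function of mean zero, and all commutators can be moved onto that function.

\begin{lemma}\label{compare}
Let $R\le Ar_\la$ and $\tau=\la^{2-p}R^2$, and let \eqref{linear} hold in $B_\la(z,R)$. For $i=1,2$, let $(r_i,\tau_i)$ be admissible, and suppose that for some $M\ge1$
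\[
B(z_i;r_i,\tau_i)\subset B_\la(z,c_0R),\qquad r_i\ge R/M,\qquad\tau_i\ge\tau/M .
\]
Then
\[
\big|\avg g_{z_1;r_1,\tau_1}-\avg g_{z_2;r_2,\tau_2}\big|\le C(M)\,R\fint_{B_\la(z,R)}e_\la .
\]
\end{lemma}

\begin{proof}
Let $\cZ=\cZ(R,\tau)$, let $\Phi$ be its chart at $z$, and let $V=V(z;R,\tau)$. Call a smooth function on $\Phi(Q)$ \emph{tame} if it and its iterated derivatives along fields of $\cZ$ are bounded by constants depending only on the order, on $M$ and on the structure. By Theorem \ref{street}(ii) and Cramer's rule, $f$ is tame if and only if $f\circ\Phi$ has such bounds in every $C^j(Q)$.

Put $\zeta_i=\zeta_{z_i;r_i,\tau_i}$ and
\[
\psi=V\Big(\frac{\zeta_1}{\int\zeta_1}-\frac{\zeta_2}{\int\zeta_2}\Big).
\]
Each field of $\cZ$ is the corresponding field of $\cZ(r_i,\tau_i)$ multiplied by a constant not exceeding $M^{K\ell}$. Hence $\zeta_i$ is tame. Together with the last claim of Lemma \ref{charts}, this also gives $\int\zeta_i\ge c(M)V$. So $\psi$ is tame, has integral zero, and is supported in $\Phi(\frac12Q)$.

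Let $J=|\det D\Phi|/V\approx1$. For $Z\in\cZ$ and $Y=\Phi^*Z$, the change of variables formula gives
\[
Y\log J=(\dv Z)\circ\Phi-\dv Y .
\]
Since $\dv Z$ is tame, $J$ and $1/J$ are bounded in every $C^j(Q)$.

The function $J\,(\psi\circ\Phi)$ belongs to $C_c^\infty(Q)$ and has integral zero. Integrating in one variable at a time, we can write it as $\dv\Xi$, where $\Xi\in C_c^\infty(Q;\RR^n)$ is bounded in every $C^j$. We expand $\Xi/J$ in the frame of Theorem \ref{street}(ii) and return to the original variables. This yields
\[
\psi=\sum_{Z\in\cZ}Z^*\gamma_Z
\]
with tame functions $\gamma_Z\in C_c^\infty(\Phi(Q))$.

Each field $R^{a(w)}\tau^{b(w)}X_w$ is a signed sum of products of the operators $\tau X_0,RX_1,\dots,RX_m$. The adjoints of these operators preserve tameness. Isolating the outermost adjoint in each product, we obtain
\[
\psi=\tau X_0^*\varphi_0+R\sum_{j=1}^mX_j^*\varphi_j+\nu R\sum_{i=1}^n\partial_i^*\tilde\varphi_i
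\]
with tame $\varphi_j,\tilde\varphi_i\in C_c^\infty(\Phi(Q))$. By \eqref{linear},
\[
\int g\psi=\tau\int\Big(H\varphi_0-\sum_jG_jX_j\varphi_0\Big)+R\sum_j\int\varphi_jX_jg+\nu R\sum_i\int\tilde\varphi_i\partial_ig .
\]
We have $|X\varphi_0|\le C(M)/R$, $\tau=\la^{2-p}R^2$ and $R\le Ar_\la$. The right-hand side is therefore bounded by $C(M)R\int_{B_\la(z,R)}e_\la$. Dividing by $V$ and using \eqref{doubling} finishes the proof.
\end{proof}

\begin{lemma}\label{poincare}
Let $r\le r_\la$, and let \eqref{linear} hold in $B_\la(z,2Ar)$.
\begin{enumerate}[(i)]
\item If $d_\la(z,z')\le3r$ and $r/2\le r'\le2r$, then
\[
|\avg g_{z,r}-\avg g_{z',r'}|\le Cr\fint_{B_\la(z,Ar)}e_\la .
\]
\item For almost every $y\in B_\la(z,r)$,
\[
|g(y)-\avg g_{y,r}|\le C\sum_{j\ge0}2^{-j}r\fint_{B_\la(y,2^{-j}Ar)}e_\la .
\]
\item We have
\[
\fint_{B_\la(z,r)}|g-\avg g_{z,r}|\le Cr\fint_{B_\la(z,2Ar)}e_\la .
\]
\end{enumerate}
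\end{lemma}

\begin{proof}
Both balls in (i) lie in $B_\la(z,5r)$, so Lemma \ref{compare} applies with $R=Ar$.

At a Lebesgue point $y$ of $g$ we have $\avg g_{y,2^{-j}r}\to g(y)$. Applying Lemma \ref{compare} to consecutive terms of this sequence and summing gives (ii).

For $\rho\le Ar$, Fubini's theorem and \eqref{doubling} give
\[
\int_{B_\la(z,r)}\Big(\fint_{B_\la(y,\rho)}e_\la\Big)dy\le C\int_{B_\la(z,2Ar)}e_\la .
\]
To prove (iii), we bound $|g(y)-\avg g_{z,r}|$ pointwise by (i) and (ii), and then integrate in $y$.
\end{proof}

\subsection{The Whitney covering}\label{whitney}

The size of a triple will be measured by
\begin{equation}\label{def_h}
h=|Xg|+|G|^{\frac1{p-1}}+|g|^{\frac1\theta}+|H|^{\frac1\beta}.
\end{equation}
For the rest of this section, $g$, $G$ and $H$ are smooth, have compact support in $U$, and satisfy \eqref{linear}. We choose $\nu>0$ so small that $\nu|\nabla g|\le1$. From \eqref{exponents} we then obtain
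\begin{equation}\label{e_bound}
e_\la\le\la\Big(1+\frac h\la+\Big(\frac h\la\Big)^{p-1}+\Big(\frac h\la\Big)^\beta\Big)\le4\la\Big(1+\Big(\frac h\la\Big)^q\Big).
\end{equation}

Let $O=O_\la(h,q)$. Since $h$ is continuous, $\{h>\la\}\subset O$. For $z\in O$, set
\[
\varrho(z)=\tfrac1{20}\min\{d_\la(z,\Omega\setminus O),\,r_\la\}.
\]

\begin{lemma}\label{cover}
There are countably many balls $B_i=B_\la(z_i,\varrho_i)$, with $z_i\in O$ and $\varrho_i=\varrho(z_i)$, and nonnegative functions $\phi_i\in C_c^\infty(B_i)$ with the following properties. Here $5B_i=B_\la(z_i,5\varrho_i)$.
\begin{enumerate}[label={\rm(W\arabic*)}]
\item $O=\bigcup_iB_i=\bigcup_i5B_i$.
\item If $5B_i\cap5B_k\ne\emptyset$, then $\varrho_i\le2\varrho_k$. For each $k$, this happens for at most $C$ indices $i$.
\item If $B_i\cap B_k\ne\emptyset$, which we write as $i\sim k$, then $d_\la(z_i,z_k)\le3\varrho_k$ and $B_i\subset5B_k$.
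\item $\sum_i\phi_i=1$ in $O$, $\ |X\phi_i|\le C\varrho_i^{-1}$, and $|X_0\phi_i|\le C\la^{p-2}\varrho_i^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the $5r$-covering lemma, there are disjoint balls $B_\la(z_i,c_0\varrho_i/5)$ such that the balls $B_\la(z_i,c_0\varrho_i)$ cover $O$. The definition of $\varrho$ gives (W1).

The function $\varrho$ is $\frac1{20}$-Lipschitz for $d_\la$. If $5B_i$ meets $5B_k$, then $|\varrho_i-\varrho_k|\le\frac14(\varrho_i+\varrho_k)$, so the radii differ by a factor less than $2$. The bound on the number of such $i$ follows from disjointness and \eqref{doubling}. This proves (W2) and (W3).

The sum $\sum_k\zeta_{z_k,\varrho_k}$ is locally finite in $O$ and is at least $1$ there. The functions $\phi_i=\zeta_{z_i,\varrho_i}/\sum_k\zeta_{z_k,\varrho_k}$ satisfy (W4).
\end{proof}

Let $g_i=\avg g_{z_i,\varrho_i}$. The truncation of $g$ at level $\la$ is $g-\sum_i\phi_i(g-g_i)$. We shall test \eqref{linear}, one term at a time, with the part $\sum_i\phi_i(g-g_i)$ that the truncation removes.

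\subsection{Properties of the test function}

We call an index $k$ \emph{small} if $2A\varrho_k\le r_\la$, and \emph{large} otherwise.

\begin{lemma}\label{means}
For every $i$ we have $|g_i|\le C\fint_{B_i}h^\theta$. If $k$ is small and $i\sim k$, then
\begin{equation}\label{small}
|g_i-g_k|+\fint_{B_k}|g-g_k|\le C\la\varrho_k .
\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $|g|\le h^\theta$ and $\int\zeta_{z_i,\varrho_i}\approx|B_i|$.

If $k$ is small, then $d_\la(z_k,\Omega\setminus O)=20\varrho_k<2A\varrho_k$. The ball $B_\la(z_k,2A\varrho_k)$ thus has radius at most $r_\la$ and is not contained in $O$. By the definition of $O$, the mean of $h^q$ over it is at most $\la^q$. By \eqref{e_bound}, the mean of $e_\la$ over it is at most $8\la$. Parts (i) and (iii) of Lemma \ref{poincare} now give \eqref{small}.
\end{proof}

\section{Level set inequality and Caccioppoli inequality}\label{sec_cacc}

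\subsection{Level set inequality}

The only pointwise bound on $G\cdot Xg$ is $h^p$. The next lemma shows that, because of \eqref{linear}, its integral over a level set is controlled by the lower power $h^q$.

\begin{lemma}\label{level}
Let $g,G,H$ be smooth, have compact support in $U$, and satisfy \eqref{linear}. Then, for all $\la\ge\la_0$,
\begin{equation}\label{level_est}
\Big|\int_{\{h>\la\}}G\cdot Xg\Big|\le C\la^{p-q}\int_{\{h>\la/2\}}h^q .
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of Section \ref{whitney}, and we put
\[
\Theta=\la^p+\la^{p-q}h^q .
\]
Then $h^e\le\la^{p-e}h^e\le\Theta$ for every $e\in[0,q]$.

Multiplying \eqref{linear} by $\phi_i(g-g_i)$ and integrating by parts gives
\[
\int\phi_i\,G\cdot Xg=\int\Big(\tfrac12|g-g_i|^2(X_0\phi_i+\phi_i\dv X_0)-G\cdot\big((g-g_i)\otimes X\phi_i\big)+\phi_iH\cdot(g-g_i)\Big).
\]
The function $g$ is smooth, and $B_i$ has Euclidean diameter at most $C(\la)\varrho_i$. Hence $|g-g_i|\le C(g,\la)\varrho_i$ in $B_i$. By (W4), the integrands are bounded uniformly in $i$. Since $\sum_i|B_i|\le C|O|<\infty$, we may sum under the integral sign. We obtain
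\begin{equation}\label{sum}
\int_OG\cdot Xg=\int_O(I_1-I_2+I_3),
\end{equation}
where
\begin{gather*}
I_1=\frac12\sum_i|g-g_i|^2X_0\phi_i,\qquad I_2=\sum_iG\cdot\big((g-g_i)\otimes X\phi_i\big),\\
I_3=\sum_i\phi_i\Big(\tfrac12|g-g_i|^2\dv X_0+H\cdot(g-g_i)\Big).
\end{gather*}
In $O$ we have $\sum_iX_j\phi_i=0$ for $0\le j\le m$. Consequently, on $B_k$,
\begin{equation}\label{cancel}
I_1=\frac12\sum_{i\sim k}(g_k-g_i)\cdot(2g-g_i-g_k)\,X_0\phi_i,\qquad
I_2=\sum_{i\sim k}G\cdot\big((g_k-g_i)\otimes X\phi_i\big).
\end{equation}

\begin{description}[leftmargin=0pt]
\item[Estimate of $I_1$ and $I_2$ for small $k$.] By \eqref{cancel}, \eqref{small} and (W4),
\[
\int_{B_k}\big(|I_1|+|I_2|\big)\le C\frac{\la^{p-1}}{\varrho_k}\int_{B_k}\big(|g-g_k|+\la\varrho_k\big)+C\la\int_{B_k}h^{p-1}\le C\int_{B_k}\Theta .
\]

\item[Estimate of $I_1$ and $I_2$ for large $k$.] Here $\varrho_k\approx\la^{\theta-1}$. For $i\sim k$ we therefore have
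\[
|X_0\phi_i|\le C\la^{p-2\theta},\qquad|X\phi_i|\le C\la^{1-\theta},\qquad|g_i|\le C\fint_{5B_k}h^\theta .
\]
By \eqref{cancel}, H\"older's inequality and \eqref{exponents},
\[
\int_{B_k}\big(|I_1|+|I_2|\big)\le C\int_{5B_k}\big(\la^{p-2\theta}h^{2\theta}+\la^{1-\theta}h^{p-1+\theta}\big)\le C\int_{5B_k}\Theta .
\]

\item[Estimate of $I_3$.] The first bound of Lemma \ref{means}, H\"older's inequality and \eqref{exponents} give
\[
\int_O|I_3|\le C\sum_i\int_{B_i}\big(h^{2\theta}+h^{\beta+\theta}\big)\le C\int_O\Theta .
\]
\end{description}

Summing over $k$ and using (W1), (W2) and \eqref{sum}, we find $|\int_OG\cdot Xg|\le C\int_O\Theta$. On $O\setminus\{h>\la\}$ we have $|G\cdot Xg|\le\la^p$ and $\Theta\le2\la^p$. Hence
\[
\Big|\int_{\{h>\la\}}G\cdot Xg\Big|\le C\la^p|O|+C\la^{p-q}\int_{\{h>\la\}}h^q,
\]
and \eqref{level_est} follows from Lemma \ref{weak}.
\end{proof}

We now integrate over the levels. The resulting inequality remains true for rough triples.

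\begin{lemma}\label{weighted}
Let $0<\ve\le\frac{p-q}2$. Let $\omega:[0,\infty)\to(0,\infty)$ be a Lipschitz function with
\begin{equation}\label{omega}
\omega=1\text{ on }[0,1],\qquad\la|\omega'(\la)|\le\ve\,\omega(\la)\ \text{ a.e.},\qquad\sup_{\la>0}\la^\ve\omega(\la)<\infty .
\end{equation}
Let $g,G,H$ have compact support in $U$ and satisfy \eqref{linear}, and suppose that $h\in L^{p-\ve}$. Then
\begin{equation}\label{weighted_est}
\Big|\int\omega(h)\,G\cdot Xg\Big|\le C\ve\int\omega(h)h^p+C\int h^q,
\end{equation}
where $C$ is structural. In particular, $C$ does not depend on $\ve$ or $\omega$.
\end{lemma}

\begin{proof}
By \eqref{omega},
\begin{equation}\label{slow}
(\la/\mu)^\ve\le\frac{\omega(\la)}{\omega(\mu)}\le(\mu/\la)^\ve\qquad\text{for }0<\la\le\mu .
\end{equation}
Suppose first that the triple is smooth. The set $\{h\le\la_0\}$ contributes at most $C\int h^q$. On its complement we write $\omega(h)=\omega(\la_0)+\int_{\la_0}^h\omega'(\la)\,d\la$. Fubini's theorem and Lemma \ref{level} give
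\[
\Big|\int_{\{h>\la_0\}}\omega(h)\,G\cdot Xg\Big|\le C\int h^q+C\ve\int h^q\Big(\int_0^{2h}\omega(\la)\la^{p-q-1}d\la\Big)dz .
\]
By \eqref{slow} and $p-q-\ve\ge\frac{p-q}2$, the inner integral is at most $C\omega(h)h^{p-q}$. This proves \eqref{weighted_est} for smooth triples.

In general, put
\[
g^\delta=S_\delta g,\qquad G^\delta=S_\delta G,\qquad H^\delta=X_0g^\delta+X^*G^\delta .
\]
For small $\delta$, this is a smooth solution of \eqref{linear} with compact support in $U$. Let $h^\delta$ be the associated function \eqref{def_h}, and write $P=p-\ve$.

We have $g^\delta\to g$ in $L^{P/\theta}$ and $G^\delta\to G$ in $L^{P/(p-1)}$. Since $\theta<1$, we have $g\in L^P$, and Lemma \ref{friedrichs} gives $Xg^\delta\to Xg$ in $L^P$. Since $\max\{\theta,p-1\}<\beta<P$, both $g$ and $G$ belong to $L^{P/\beta}$, and the same lemma gives $H^\delta\to H$ in $L^{P/\beta}$. Thus $h^\delta\to h$ in $L^P$.

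Along a subsequence, all these functions converge almost everywhere. By the last condition in \eqref{omega},
\[
\omega(h^\delta)|G^\delta\cdot Xg^\delta|\le\omega(h^\delta)(h^\delta)^p\le C(\omega)(h^\delta)^P .
\]
Vitali's convergence theorem now allows us to pass to the limit in each term of \eqref{weighted_est}.
\end{proof}

\subsection{Caccioppoli inequality}

We return to the setting of Theorem \ref{thm1}. Since $s>\max\{2,p\}$, we can fix $\theta$ with
\[
\frac ps<\theta<\min\Big\{1,\frac p2\Big\}.
\]
From now on, constants may also depend on $\Lambda$. Let
\begin{equation}\label{eps0}
0<\ve_0\le\min\Big\{\frac{p-q}2,\ \theta s-p\Big\}.
\end{equation}
For $|\sigma-p|\le\ve_0$ and $k\ge1$, define
\[
\omega_k(\la)=\begin{cases}1,&0\le\la\le1,\\ \la^{-\ve_0}\min\{\la,k\}^{\sigma-p+\ve_0},&\la>1,\end{cases}
\qquad\Psi_k(\la)=\omega_k(\la)\la^p .
\]
Then $\omega_k$ satisfies \eqref{omega} with $\ve=\ve_0$. The function $\Psi_k$ is increasing, and
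\begin{equation}\label{Psi}
\Psi_k(M\la)\le M^{p+1}\Psi_k(\la)\quad(M\ge1),\qquad\qquad\la^{p-\ve_0}\le\Psi_k(\la)\le\la^\sigma\quad(\la\ge1).
\end{equation}

\begin{lemma}\label{caccioppoli}
There are $\ve_0$ satisfying \eqref{eps0} and constants $\kappa,C$, all depending only on $p,s,\Lambda,U$ and the vector fields, such that the following holds. If $u$, $F$, $\sigma$ and $D_R$ are as in Theorem \ref{thm1}, then for all $k\ge1$ and $R/2\le\rho<\rho'\le R$,
\[
\int_{D_\rho}\Psi_k(|Xu|)\le\frac12\int_{D_{\rho'}}\Psi_k(|Xu|)+C\int_{D_R}\big((\rho'-\rho)^{-\kappa}+|u|^s+F^\sigma\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma=(\rho'-\rho)^{-1}\ge1$. Take $\chi\in C_c^\infty(D_{\rho'})$ with $0\le\chi\le1$, $\chi=1$ on $D_\rho$ and $|\nabla\chi|\le2\Gamma$. Write $\cA$ and $\cB$ for the values of these functions at $(z,u,Xu)$. The triple
\[
g=\chi u,\qquad G=\chi\cA,\qquad H=\chi\cB+uX_0\chi-\sum_{j=1}^m\cA_jX_j\chi
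\]
satisfies \eqref{linear} and has compact support in $D_{\rho'}$. Set
\[
f=\Gamma^{\kappa_0}+|u|^{1/\theta}+F,\qquad\kappa_0^{-1}=\min\{1-\theta,\ \beta-\theta,\ \beta-p+1\}.
\]
By \eqref{eps0}, we have $\sigma/\theta\le s$. Hence, with $\kappa=(p+1)\kappa_0$,
\begin{equation}\label{f_bound}
1\le\Psi_k(f)\le f^\sigma\le C\big(\Gamma^\kappa+|u|^s+F^\sigma\big).
\end{equation}

The choice of $\kappa_0$ and \eqref{structure} give $\Gamma|u|\le f$ and
\[
|H|\le C\Gamma\big(|u|+(|Xu|+F)^{p-1}\big)\le C(|Xu|+f)^\beta .
\]
The function $h$ from \eqref{def_h} therefore satisfies
\begin{equation}\label{h_bound}
h\le C_1(|Xu|+f)\ \text{ in }D_{\rho'},\qquad h\ge|Xu|\ \text{ in }D_\rho,
\end{equation}
where $C_1$ does not depend on $\Gamma$. In particular, $h\in L^{p-\ve_0}$.

Let $M\ge\max\{1,2C_1\}$. At points where $h>Mf$, \eqref{h_bound} gives $|Xu|\ge h/(2C_1)$. At such points, \eqref{structure} and $|G|\le h^{p-1}$ yield
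\[
G\cdot Xg=\chi^2\cA\cdot Xu+G\cdot(u\otimes X\chi)\ge c\chi^2h^p-f^p-Ch^{p-1}f\ge\Big(c\chi^2-\frac CM\Big)h^p,
\]
where we may assume $c\le1$. At points where $h\le Mf$, we have instead
\[
\omega_k(h)|G\cdot Xg|\le\Psi_k(h)\le M^{p+1}\Psi_k(f).
\]
In both cases,
\[
c\chi^2\Psi_k(h)\le\omega_k(h)\,G\cdot Xg+\frac CM\Psi_k(h)+2M^{p+1}\Psi_k(f).
\]

We integrate this inequality over $D_{\rho'}$ and apply Lemma \ref{weighted}. Since $p-\ve_0\ge\frac{p+q}2$, \eqref{Psi} gives $h^q\le M^{-1}\Psi_k(h)+C(M)$. Using \eqref{h_bound} and \eqref{Psi}, we arrive at
\[
\int_{D_\rho}\Psi_k(|Xu|)\le C_2\Big(\ve_0+\frac1M\Big)\int_{D_{\rho'}}\Psi_k(|Xu|)+C(M)\int_{D_{\rho'}}\Psi_k(f).
\]
The constant $C_2$ does not depend on $\ve_0$, $M$, $k$, $\sigma$ or $\Gamma$. We choose $\ve_0$ and $M$ so that $C_2(\ve_0+1/M)\le\frac12$, and conclude by \eqref{f_bound}.
\end{proof}

\section{Proof of the main results}\label{proofs}

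\subsection{Proof of Theorem \ref{thm1}}

For fixed $k$ we have $\Psi_k(\la)\le C(k)\la^{p-\ve_0}$. The function $E(\rho)=\int_{D_\rho}\Psi_k(|Xu|)$ is thus bounded on $[R/2,R]$. Lemmas \ref{caccioppoli} and \ref{iteration} give
\[
\int_{D_{R/2}}\Psi_k(|Xu|)\le C\int_{D_R}\big(R^{-\kappa}+|u|^s+F^\sigma\big),
\]
with $C$ independent of $k$. For $\la\ge1$, $\Psi_k(\la)$ increases to $\la^\sigma$ as $k\to\infty$. The set $\{|Xu|\le1\}$ contributes at most $|D_R|$ to the left-hand side of \eqref{main_est}. The estimate follows by monotone convergence. \qed

\subsection{Proof of Theorem \ref{thm2}}

We shrink $\Omega$ so that the given commutators form a basis throughout $\Omega$. We can then take $\nu=0$ and let $\ell$ be the largest of their lengths. Condition \eqref{range} says exactly that
\[
\theta_*:=\frac{a+p(b-1)}{a+2b}<\min\Big\{1,\frac p2\Big\}.
\]
Fix $\theta$ with $\max\{0,\theta_*\}<\theta<\min\{1,p/2\}$. Then fix $P<p$ so close to $p$ that
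\begin{equation}\label{defP}
P>\max\{1,p-1\},\qquad P\ge a+pb-\theta(a+2b),\qquad\frac P\theta>\max\{2,p\}.
\end{equation}

\begin{lemma}\label{gain}
Let $u$ be a very weak solution in $D\subset U$, and suppose that $|Xu|+F\in L^P_{\rm loc}(D)$. Then $u\in L^s_{\rm loc}(D)$ for every $s<P/\theta$.
\end{lemma}

\begin{proof}
Let $D''\Subset D'\Subset D$, and let $f=|Xu|+F$ in $D'$ and $f=0$ elsewhere. In this proof, constants may depend on $u$, $F$, $D'$ and $D''$. Choose $\la_1\ge\la_0$ so that $B_\la(z,2Ar_\la)\subset D'$ for all $z\in D''$ and $\la\ge\la_1$. We consider only the levels $\la=2^j\la_1$ with $j\geq0$.

The triple $(u,\cA,\cB)$ solves \eqref{linear}. By \eqref{structure}, its function \eqref{def_e} satisfies
\[
e_\la\le C\la\big(1+(f/\la)^P\big)\qquad\text{in }D'.
\]
Put $\tau_\la=\la^{2-p}r_\la^2=\la^{2\theta-p}$. By \eqref{doubling} and \eqref{defP}, for $z\in D''$,
\[
|B_\la(z,r_\la)|\ge c\,r_\la^a\tau_\la^b=c\,\la^{\theta(a+2b)-a-pb}\ge c\,\la^{-P}.
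\]
Since $f\in L^P$, it follows that
\begin{equation}\label{e_mean}
\fint_{B_\la(z,r)}e_\la\le C\la
\end{equation}
for all $z\in D''$ and $r_\la\le r\le Ar_\la$.

Write $u_\la(z)=\avg u_{z;r_\la,\tau_\la}$. The numbers $r_{2\la},\tau_{2\la}$ are smaller than $r_\la,\tau_\la$ by fixed factors. Lemma \ref{compare} with $R=Ar_\la$, together with \eqref{e_mean}, therefore gives
\[
|u_{2\la}(z)-u_\la(z)|\le Cr_\la\la=C\la^\theta .
\]
Also $|u_{\la_1}|\le C\la_1^P\|u\|_{L^1(D')}$. Summing a geometric series, we obtain $|u_\la|\le C\la^\theta$ in $D''$.

If $z\in D''\setminus O_\la(f,P)$, then \eqref{e_mean} holds for all $r\le Ar_\la$. For almost every such $z$, Lemma \ref{poincare}(ii) gives $|u(z)-u_\la(z)|\le C\la^\theta$. By Lemma \ref{weak},
\[
|\{z\in D'':|u(z)|>C\la^\theta\}|\le|O_\la(f,P)|\le C\la^{-P}.
\]
This holds for every $\la=2^j\la_1$, which proves the lemma.
\end{proof}

Now fix $s$ with $\max\{2,p\}<s<P/\theta$, and let $\ve_0$ be given by Theorem \ref{thm1} for this $s$. Put $\ve_1=\min\{\ve_0,p-P\}$. Under the hypotheses of Theorem \ref{thm2}, Lemma \ref{gain} gives $u\in L^s_{\rm loc}(D)$. Theorem \ref{thm1} then applies on every ball $D_R\Subset D$ with $R\le1$. \qed

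\subsection{Proof of Corollary \ref{cor}}

The fields $X_0$, $X_j=\partial_{v_j}$ and $[X_j,X_0]=\partial_{x_j}$, for $1\le j\le d$, form a basis of $\RR^{1+2d}$. They give $a=2d$ and $b=d+1$, so \eqref{range} is condition (i).

The Galilean maps $(t,x,v)\mapsto(t_0+t,\,x_0+x+tv_0,\,v_0+v)$ preserve the vector fields, Lebesgue measure and the form of \eqref{structure}. It is therefore enough to argue near the origin. There we apply Theorem \ref{thm2} in case (i) and Theorem \ref{thm1} in case (ii), with $U$ equal to the unit ball. \qed

\section{Sharpness of the assumptions}\label{examples}

In all the examples, $N=1$, $\cB=0$ and $F=0$.

\subsection{The condition $s>\max\{2,p\}$}

In the variables $(t,x,y)\in(-\frac12,\frac12)^3$, take the analytic fields $X_0=\partial_t$ and $X_1=\partial_x$, and the equation $u_t=(|u_x|^{p-2}u_x)_x$. Let $\mu=\mu(y)\ge1$ belong to $L^{\max\{2,p\}}$, but to no Lebesgue space of higher exponent near $y=0$.

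If $p\ge2$, let $u=x\mu(y)$. If $p<2$, let $W$ be a nonconstant solution of
\[
(|W'|^{p-2}W')'=-\frac{W}{2-p}.
\]
It is periodic, because $\frac{p-1}p|W'|^p+\frac{W^2}{2(2-p)}$ is conserved. Set
\[
u=\mu(y)\,(1-t)^{\frac1{2-p}}\,W\big(\mu(y)^{\frac{2-p}p}x\big).
\]
Then $|u_x|=\mu^{2/p}(1-t)^{1/(2-p)}|W'(\mu^{(2-p)/p}x)|$.

In both cases, $u$ is a solution with $u\in L^{\max\{2,p\}}$ and $u_x\in L^p$. However, for every $\ve>0$, $u_x$ fails to be in $L^{p+\ve}$ near the origin.

\subsection{The lower endpoint in \eqref{range}}

Let $d\ge3$ and $p=\frac{2d}{d+2}$. Consider $u_t=\dv_x(|\nabla_xu|^{p-2}\nabla_xu)$, for which $(a,b)=(d,1)$. The classical separable solution is
\[
u=c\,(1-t)^{\frac1{2-p}}|x|^{-d/2},\qquad c^{2-p}=(2-p)(d/2)^p,\qquad t<1.
\]
Its flux is $O(|x|^{1-d/2})$, so the equation holds in distributions across $x=0$. Locally, $|\nabla_xu|^p$ is comparable to $|x|^{-d}$. Thus $\nabla_xu\in L^{e}_{\rm loc}$ for all $e<p$, but $\nabla_xu\notin L^p_{\rm loc}$.

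\subsection{The upper endpoint in \eqref{range}}

Let $p=2+\frac2d$ and $M>1$. On the set $\{|(t,x)|<1,\ |v|<1\}$, put
\[
\mu(t,x)=M|(t,x)|^{-d/2},\qquad u=v_1\mu .
\]
Then $\mu\in W^{1,1}$, $\nabla_vu=\mu e_1$ and $|\nabla_{t,x}\mu|=\frac d2M^{2-p}\mu^{p-1}$. Let $E$ be the primitive of $\partial_tu+v\cdot\nabla_xu$ in the variable $v_1$ that vanishes at $v_1=0$. Then $|E|\le dM^{2-p}\mu^{p-1}$.

Define $\mathsf a=1+E/\mu^{p-1}$. Since $\mu$ does not depend on $v$,
\[
\dv_v\big(\mathsf a|\nabla_vu|^{p-2}\nabla_vu\big)=\partial_{v_1}\big(\mu^{p-1}+E\big)=\partial_tu+v\cdot\nabla_xu .
\]
So $u$ is a very weak solution of \eqref{kinetic}, and $\|\mathsf a-1\|_\infty\le dM^{2-p}$ is arbitrarily small for large $M$. Finally, $\mu^p=M^p|(t,x)|^{-d-1}$. Hence $u$ and $\nabla_vu$ belong to $L^{e}$ for every $e<p$, while $\nabla_vu\notin L^p_{\rm loc}$.

\end{document}
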